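\documentclass[a4paper,leqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand*\RR{\mathbb{R}}
\newcommand*\CC{\mathbb{C}}
\newcommand*\dd{\mathrm{d}}
\newcommand*\al{\alpha}
\newcommand*\be{\beta}
\newcommand*\hOC{\mathcal{H}^{\rm OC}}
\newcommand*\hJ{\mathcal{H}^{\alpha,\beta}}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\begin{document}
\title[Heat kernel bounds from the product formula]{A short proof of the sharp Jacobi and trigonometric Dunkl heat kernel bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Plewa's sharp two-sided bounds for the $W$-invariant trigonometric Dunkl heat kernel of type $BC_1$ and for the non-compact Jacobi heat kernel. The classical product formula and Schapira's estimate at the origin reduce the problem to one elementary integral, which is estimated for all times and all points at once.
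\end{abstract}

\subjclass[2020]{58J35, 33C52}

\keywords{Opdam--Cherednik Laplacian, Jacobi functions, product formula, sharp heat kernel estimates}

\maketitle

\section{Introduction}

The theory of Heckman, Opdam and Cherednik extends spherical analysis on non-compact symmetric spaces to root systems with arbitrary non-negative multiplicities, see \cite{Opd}. It comes with a heat semigroup, and one would like to know the size of its kernel up to multiplicative constants, with the same exponential factor in the upper and lower bounds.

On symmetric spaces such bounds are due to Anker and Ji \cite{AnkJi} and to Anker and Ostellari \cite{AnkOst}. In terms of the $W$-invariant kernel $\hOC_t(x,y)$ they correspond to $y=0$, and Schapira \cite{Scha} settled that case for all multiplicities. The problem with two free space variables remained open. Graczyk and Sawyer solved its rational analogue for $A_n$ in \cite{GraSaw:An} and took up the trigonometric $A_1$ case in \cite{GraSaw:A1}. Plewa \cite{Ple} found errors in the latter work, corrected the estimate, and established it for $BC_1$.

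The purpose of this paper is a simpler proof of Plewa's theorem, which reads as follows. The numbers $k_1$ and $k_2$ are the multiplicities of the roots $\pm1$ and $\pm2$.

\begin{mainthm}\label{mainthm}
Assume that $k_1,k_2\geq 0$ and $k_1+k_2>0$, and put $\rho=k_1/2+k_2$. Then, for all $t,x,y>0$,
\begin{equation*}
\hOC_t(x,y)\simeq t^{-1/2} e^{-\frac{(x-y)^2}{4t}} e^{-\rho^2 t} e^{-\rho(x+y)} (1+x)(1+y) \frac{(t+1+x+y+xy)^{k_1+k_2-1}}{(t+xy)^{k_1+k_2}}.
\end{equation*}
\end{mainthm}

After a dilation this becomes a statement about Jacobi functions, and we prove it in that form.

\begin{mainthm}\label{thm:Jacobi}
Assume that $\al\geq\be\geq -1/2$ and $\al>-1/2$, and put $\varrho=\al+\be+1$. Then, for all $t,x,y>0$,
\begin{equation}\label{eq:main}
\hJ_t(x,y)\simeq t^{-1/2} e^{-\frac{(x-y)^2}{4t}} e^{-\varrho^2 t} e^{-\varrho(x+y)} (1+x)(1+y) \frac{(t+1+x+y+xy)^{\al-1/2}}{(t+xy)^{\al+1/2}}.
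\end{equation}
\end{mainthm}

\subsection{Organization of the paper}

Section \ref{S:prelim} defines the two kernels and states Schapira's estimate. In Section \ref{S:rank1} we state the product formula and determine the size of its kernel. Section \ref{S:proof} contains the proof of both theorems.

\subsection{Relation to \texorpdfstring{\cite{Ple}}{earlier work}}

The proof in \cite{Ple} has four stages. Small times are handled by comparison with the rational Dunkl kernel. The diagonal requires an expansion of the spherical functions and a contour shift. For large times a subsolution and a supersolution are constructed, each glued from pieces, and the parabolic minimum principle is applied.

None of these stages is needed here, and we use no result of \cite{Ple}. We rely on two published facts: Schapira's estimate for $y=0$, and the product formula of Flensted-Jensen and Koornwinder \cite{FJK}. Both are also inputs in \cite{Ple}. There the product formula serves only for $x=y\lesssim\sqrt t$, through the positivity and the support of its kernel, see \cite[Proposition~4.3]{Ple}. We use the explicit form of that kernel.

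The idea of passing from one space variable to two by a product formula comes from the compact Jacobi setting, where it was used by Nowak and Sj\"ogren \cite{NoSj} and by Nowak, Sj\"ogren and Szarek \cite{NoSjSz}. Our change of variable \eqref{eq:z} is the Euclidean law of cosines, familiar from the product formula for Bessel functions. What we add is the reduction in Lemma \ref{lm:reduction} and the two inequalities of Lemma \ref{lm:Psi}, which make any division of the $(t,x,y)$-space unnecessary.

\subsection{Notation}

For positive quantities, $f\lesssim g$ means that $f/g$ is bounded by a constant depending only on $k_1,k_2$, or equivalently on $\al,\be$. The symbol $f\simeq g$ stands for $f\lesssim g\lesssim f$. Throughout, the parameters are linked by
\begin{equation*}
k=k_1+k_2=\al+\tfrac12>0,\qquad \be=k_2-\tfrac12,\qquad \varrho=\al+\be+1=2\rho.
\end{equation*}
Under this correspondence the hypotheses of Theorems \ref{mainthm} and \ref{thm:Jacobi} coincide.

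\section{Preliminaries}\label{S:prelim}

\subsection{Trigonometric Dunkl setting}

For the root system $\{\pm1,\pm2\}$ the $W$-invariant functions are the even functions on $\RR$. On them the Opdam--Cherednik Laplacian, shifted so that it annihilates constants, acts as
\begin{equation*}
L=\partial_x^2+\Big(k_1\coth\frac x2+2k_2\coth x\Big)\partial_x .
\end{equation*}
By $\hOC_t(x,y)$ we mean the kernel of $e^{tL}$ with respect to the measure
\begin{equation*}
\Big|2\sinh\frac x2\Big|^{2k_1}|2\sinh x|^{2k_2}\,\dd x,
\end{equation*}
see \cite[Section~5]{Scha}. The first fact we quote is the rank one case of \cite[Theorem~5.2]{Scha}, where the time variable differs from ours by a factor of $2$.

\begin{thm}[Schapira]\label{thm:Scha}
For $t>0$ and $z\geq0$,
\begin{equation*}
\hOC_t(z,0)\simeq t^{-k-1/2}e^{-\rho^2t-\rho z-\frac{z^2}{4t}}(1+z)(1+t+z)^{k-1}.
\end{equation*}
\end{thm}

\subsection{Non-compact Jacobi setting}

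Our reference for this subsection is \cite{Koo}. The Jacobi functions
\begin{equation*}
\varphi_\lambda(x)={}_2F_1\Big(\frac{\varrho+i\lambda}2,\frac{\varrho-i\lambda}2;\al+1;-\sinh^2x\Big)
\end{equation*}
are the even eigenfunctions, equal to $1$ at the origin, of
\begin{equation*}
L^{\al,\be}=\partial_x^2+\big((2\al+1)\coth x+(2\be+1)\tanh x\big)\partial_x ,
\end{equation*}
with eigenvalues $-(\lambda^2+\varrho^2)$. The heat kernel of this operator is
\begin{equation}\label{eq:spectral}
\hJ_t(x,y)=\frac1{2\pi}\int_0^\infty e^{-t(\lambda^2+\varrho^2)}\varphi_\lambda(x)\varphi_\lambda(y)\frac{\dd\lambda}{|c(\lambda)|^2},
\end{equation}
where $c$ is the Harish-Chandra function. For real $\lambda$ one has $|\varphi_\lambda|\leq1$, and $|c(\lambda)|^{-2}$ is bounded by a polynomial.

Since $2\coth 2x=\coth x+\tanh x$, the dilation $x\mapsto2x$ carries $4L$ to $L^{\al,\be}$. Hence
\begin{equation}\label{eq:dilation}
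\hJ_t(x,y)=C\,\hOC_{4t}(2x,2y),
\end{equation}
where the constant $C>0$ reflects only the normalization of the measures. In particular, Theorem \ref{thm:Scha} says that
\begin{equation}\label{eq:origin}
\hJ_t(z,0)\simeq t^{-k-1/2}e^{-\varrho^2t-\varrho z-\frac{z^2}{4t}}(1+z)(1+t+z)^{k-1},\qquad t>0,\ z\geq0.
\end{equation}

\section{Rank 1 product formula}\label{S:rank1}

Given $x,y>0$, we write $d=|x-y|$ and $s=x+y$. For $d<z<s$ let
\begin{equation*}
B=\frac{\cosh^2x+\cosh^2y+\cosh^2z-1}{2\cosh x\cosh y\cosh z},
\end{equation*}
and let $F(w)={}_2F_1(\al+\be,\al-\be;\al+\frac12;w)$. The second fact we quote is from \cite[Section~4, in particular (4.19)]{FJK}. It is reproduced in \cite[Section~2]{AAS}.

\begin{thm}[Flensted-Jensen and Koornwinder]\label{thm:FJK}
For $x,y>0$ and $\lambda\in\CC$,
\begin{equation}\label{eq:product}
\varphi_\lambda(x)\varphi_\lambda(y)=\int_d^s\varphi_\lambda(z)K(x,y,z)\,\dd z,
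\end{equation}
where
\begin{multline}\label{eq:K}
K(x,y,z)=\frac{\Gamma(\al+1)}{\sqrt\pi\,\Gamma(\al+\frac12)}\,
\frac{(\cosh x\cosh y\cosh z)^{\al-\be-1}}{(\sinh x\sinh y\sinh z)^{2\al}}\\
\times(1-B^2)^{\al-1/2}F\Big(\frac{1-B}2\Big)(\sinh z)^{2\al+1}(\cosh z)^{2\be+1}.
\end{multline}
\end{thm}

The formula is often written for $-1/2<\be<\al$ only. It persists at $\be=-1/2$ and $\be=\al$: for fixed $\al,x,y,\lambda$, every factor in \eqref{eq:product} that involves $\be$ is continuous in $\be$, uniformly in $z$.

We describe the size of $K$ in terms of the function
\begin{equation*}
m(r)=\frac r{1+r},\qquad r>0.
\end{equation*}

\begin{lm}\label{lm:K}
For $x,y>0$ and $d<z<s$,
\begin{equation*}
K(x,y,z)\simeq \frac{e^{\varrho(z-s)}\,m(z)}{\big(m(x)m(y)\big)^{2k-1}}\big[m(z+d)\,m(z-d)\,m(s+z)\,m(s-z)\big]^{k-1}.
\end{equation*}
\end{lm}

\begin{proof}
The addition formulas give
\begin{equation*}
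1\pm B=\frac{(\cosh s\pm\cosh z)(\cosh z\pm\cosh d)}{2\cosh x\cosh y\cosh z}.
\end{equation*}
Multiplying the two identities, and then using
\begin{equation}\label{eq:hyp}
\cosh r\simeq e^r,\qquad \sinh r\simeq e^r m(r),\qquad r>0,
\end{equation}
we find
\begin{equation}\label{eq:B}
\begin{split}
1-B^2&=\frac{\sinh(z+d)\sinh(z-d)\sinh(s+z)\sinh(s-z)}{4\cosh^2x\cosh^2y\cosh^2z}\\
&\simeq m(z+d)\,m(z-d)\,m(s+z)\,m(s-z).
\end{split}
\end{equation}
Thus $0<B<1$, and $F$ is evaluated in \eqref{eq:K} only on $[0,1/2]$.

On this interval $F$ is continuous and positive, so $F\simeq1$. Indeed, if $\al+\be\geq0$, then the series defining $F$ has non-negative terms and starts with $1$. Otherwise $-1/2\leq\be<0$, and the same is true of the series in Euler's transformation
\begin{equation*}
F(w)=(1-w)^{1/2-\al}\,{}_2F_1\big(\tfrac12-\be,\tfrac12+\be;\al+\tfrac12;w\big).
\end{equation*}
The lemma follows on inserting \eqref{eq:hyp} and \eqref{eq:B} into \eqref{eq:K}.
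\end{proof}

Taking $\lambda=i\varrho$ in \eqref{eq:product} shows that $K(x,y,\cdot)$ is a probability density. We may therefore substitute \eqref{eq:product} into \eqref{eq:spectral} and apply Fubini's theorem, which yields
\begin{equation}\label{eq:translate}
\hJ_t(x,y)=\int_d^s\hJ_t(z,0)K(x,y,z)\,\dd z.
\end{equation}

\subsection{Auxiliary notation}

For $t,x,y>0$ put
\begin{equation*}
P=(1+x)(1+y)=1+s+xy,\qquad N=1+\frac{xy}t,\qquad E=t^{-k-1/2}e^{-\varrho^2t-\varrho s-\frac{d^2}{4t}}.
\end{equation*}
The right hand side of \eqref{eq:main} is then equal to
\begin{equation}\label{eq:H0}
H^0_t(x,y)=E\,P\,(t+P)^{k-1}N^{-k}.
\end{equation}
We parametrize $z\in(d,s)$ by $u\in(0,1)$ through
\begin{equation}\label{eq:z}
z^2=d^2+4xyu=(1-u)d^2+us^2,
\end{equation}
and we set
\begin{equation*}
Q=1+z+xyu,\qquad R=1+s+xy(1-u).
\end{equation*}
By \eqref{eq:z} we have $us\leq z\leq s$. Comparing $Q$ and $R$ with $P$ term by term, we get
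\begin{equation}\label{eq:QR}
uP\leq Q\leq P,\qquad (1-u)P\leq R\leq P.
\end{equation}

\section{Proof of Theorem \ref{mainthm}}\label{S:proof}

\subsection{Reduction to an elementary integral}

Define
\begin{equation}\label{eq:Psi}
\Psi(u)=Nu\cdot\frac{P(1+t+z)}{Q(t+P)}\cdot\frac{(1-u)P}R,\qquad 0<u<1.
\end{equation}

\begin{lm}\label{lm:reduction}
For all $t,x,y>0$ we have $\hJ_t(x,y)\simeq H^0_t(x,y)\,I$, where
\begin{equation*}
I=N\int_0^1e^{-Nu}\,\Psi(u)^{k-1}\,\dd u .
\end{equation*}
\end{lm}

\begin{proof}
Insert \eqref{eq:origin} and Lemma \ref{lm:K} into \eqref{eq:translate}. The factors $e^{\pm\varrho z}$ cancel, $(1+z)m(z)=z$, and $m(x)m(y)=xy/P$. Hence
\begin{multline*}
\hJ_t(x,y)\simeq E\,\Big(\frac P{xy}\Big)^{2k-1}\int_d^s e^{-\frac{z^2-d^2}{4t}}\\
\times\big[(1+t+z)\,m(z+d)\,m(z-d)\,m(s+z)\,m(s-z)\big]^{k-1}z\,\dd z.
\end{multline*}
Now pass to the variable $u$. We have $z\,\dd z=2xy\,\dd u$ and
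\begin{equation*}
e^{-\frac{z^2-d^2}{4t}}=e^{-(N-1)u}\simeq e^{-Nu}.
\end{equation*}
Since $m(a)m(b)=ab/(1+a+b+ab)$, we also have
\begin{align*}
m(z+d)\,m(z-d)&=\frac{4xyu}{1+2z+4xyu}\simeq\frac{xyu}Q,\\
m(s+z)\,m(s-z)&=\frac{4xy(1-u)}{1+2s+4xy(1-u)}\simeq\frac{xy(1-u)}R.
\end{align*}
The powers of $xy$ cancel, and we are left with
\begin{equation*}
\hJ_t(x,y)\simeq E\,P\int_0^1e^{-Nu}\bigg[\frac{P^2(1+t+z)\,u(1-u)}{QR}\bigg]^{k-1}\dd u.
\end{equation*}
The expression in brackets equals $(t+P)\Psi(u)/N$, so by \eqref{eq:H0} the right hand side is $H^0_t(x,y)\,I$.
\end{proof}

It remains to show that $I\simeq1$. The next lemma removes from this task every parameter except $N$.

\begin{lm}\label{lm:Psi}
Let $0<u<1$ and $v=Nu$. Then
\begin{equation*}
\Psi(u)\leq1+v\qquad\text{and}\qquad\frac1{\Psi(u)}\leq(1+v)\Big(\frac1v+\frac1{N-v}\Big).
\end{equation*}
\end{lm}

\begin{proof}
Denote the middle factor in \eqref{eq:Psi} by $M$. By \eqref{eq:QR} the last factor lies in $[1-u,1]$, so that
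\begin{equation*}
v(1-u)M\leq\Psi(u)\leq vM.
\end{equation*}
From $1+z\leq Q$, $uP\leq Q$ and $t+P\geq t+xy=tN$ we obtain
\begin{equation*}
M\leq\frac{P(Q+t)}{Q(t+P)}=\frac P{t+P}+\frac PQ\cdot\frac t{t+P}\leq1+\frac1{v},
\end{equation*}
which gives the first inequality. From $Q\leq P$ we obtain
\begin{equation*}
\frac1M=\frac{tQ/P+Q}{1+t+z}\leq\frac{t+Q}{1+t+z}=1+\frac{xyu}{1+t+z}\leq1+v.
\end{equation*}
This gives the second inequality, because $\frac1{v(1-u)}=\frac1v+\frac1{N-v}$.
\end{proof}

\subsection{Lower and upper bound}

\begin{prop}\label{prop:I}
For all $t,x,y>0$ we have $I\simeq1$.
\end{prop}

\begin{proof}
Recall that $N\geq1$, and write
\begin{equation*}
I=\int_0^Ne^{-v}\,\Psi(v/N)^{k-1}\,\dd v.
\end{equation*}
For $1/4\leq v\leq1/2$, Lemma \ref{lm:Psi} gives $1/9\leq\Psi(v/N)\leq3/2$. Integrating over this interval alone, we see that $I\gtrsim1$.

If $k\geq1$, the upper bound follows from the first inequality of Lemma \ref{lm:Psi}:
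\begin{equation*}
I\leq\int_0^\infty e^{-v}(1+v)^{k-1}\,\dd v\lesssim1.
\end{equation*}
If $0<k<1$, the second inequality and the subadditivity of $r\mapsto r^{1-k}$ give
\begin{equation*}
I\leq\int_0^Ne^{-v}(1+v)\big(v^{k-1}+(N-v)^{k-1}\big)\,\dd v.
\end{equation*}
On $(0,\infty)$ the function $e^{-v}(1+v)$ is at most $1$ and has integral $2$. Treating $|v-a|\leq1$ and $|v-a|>1$ separately, we get
\begin{equation*}
\int_0^\infty e^{-v}(1+v)|v-a|^{k-1}\,\dd v\leq\frac2k+2,\qquad a\in\RR.
\end{equation*}
With $a=0$ and $a=N$ this yields $I\leq4/k+4$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{thm:Jacobi}]
Lemma \ref{lm:reduction} and Proposition \ref{prop:I} show that $\hJ_t(x,y)\simeq H^0_t(x,y)$, which is Theorem \ref{thm:Jacobi}. By \eqref{eq:dilation} we then have
\begin{equation*}
\hOC_t(x,y)\simeq H^0_{t/4}\Big(\frac x2,\frac y2\Big).
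\end{equation*}
Since $\varrho=2\rho$, the exponential factors on the right are exactly those of Theorem \ref{mainthm}. The dilation changes each of the other factors by a bounded multiple in both directions, so Theorem \ref{mainthm} follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{GraSaw:A1}
P. Graczyk, P. Sawyer, \emph{Sharp estimates for the Opdam--Cherednik $W$-invariant heat kernel for the root system $A_1$}, arXiv:2304.07009 (the revised version includes the authors' note on the gaps).
\end{thebibliography}

\end{document}
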